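\documentclass[10pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,empheq}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Dr}{\mathscr{D}}
\newcommand{\Er}{\mathscr{E}}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ovl}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\vi}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\w}{\mathrm{w}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
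\newtheorem{assum}[thm]{Assumption}

\title{An elementary proof of strong stabilization for the Schr\"odinger equation with saturated damping on arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the Schr\"odinger equation with a potential, a forcing term $f$ and the damping $\vi\mu u/|u|$ on an arbitrary open subset of $\R^N$. B\'egout and D\'iaz proved that this problem is well posed and that its solutions stabilize to zero, in finite time if $N=1$, the data are regular and the $L^\infty$-norm of $f$ for large times is less than $\mu$. We give a short, self-contained proof of these results. It rests on one mass identity for the linear equation, which identifies the weak limit of a Galerkin scheme and then yields uniqueness, regularity and decay. It uses no maximal monotone operator, no stationary problem and no compact Sobolev embedding. The same proof gives equality in the mass balance of weak solutions, and finite time extinction for every $N\le3$.
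\end{abstract}

\tableofcontents

\section{Introduction}
\label{introduction}

This paper deals with the problem
\begin{empheq}[left=\empheqlbrace]{align}
\label{nls}
\vi\frac{\partial u}{\partial t}+\Delta u+V(x)u+\vi\mu\frac{u}{|u|}=f(t,x), & \text{ in } (0,\infty)\times\Omega,\\
\label{nlsb}
u=0, & \text{ on } (0,\infty)\times\partial\Omega,\\
\label{u0}
u(0)=u_0, & \text{ in } \Omega,
\end{empheq}
where $\mu>0$, $V$ is real and the open set $\Omega\subseteq\R^N$ may have infinite measure. The damping keeps its full strength however small $u$ is, so it can bring the solution to rest against a persistent force. For the same reason, it has no obvious bound in $L^2(\Omega)$ when $|\Omega|=\infty$.

Carles and Gallo~\cite{CG} proved finite time extinction on compact manifolds of dimension at most three. Carles and Ozawa~\cite{CO} considered the whole space with a confining potential, and Hayashi~\cite{H} studied sublinear dampings on general domains. B\'egout and D\'iaz treated \eqref{nls}--\eqref{u0} for $|\Omega|<\infty$ in~\cite{BD22}, and for every $\Omega$ in~\cite{BD}. Our purpose is to prove in a simpler way the stabilization results of the last paper \cite[Theorems~3.1 and~3.2]{BD}, together with the existence and uniqueness results on which they depend \cite[Theorems~2.7 and~2.9]{BD}.

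The proof in~\cite{BD} applies the generation theorem for nonlinear semigroups to a multivalued operator on $L^2(\Omega)$. We know of no other proof. The recent papers \cite{GL1,GL2} adapt the same scheme to the Ginzburg--Landau equation, under hypotheses that exclude the Schr\"odinger case.

Our starting point is that the mass identity needs no information on $\nabla u(t)$ or on $u_t$. It is enough that the \emph{time primitive} of $u$ lie in $H^1_0(\Omega)$, and a Galerkin scheme provides this for all data in $L^2(\Omega)$. Weak limits in the scheme give a pair $(u,U)$, with $|U|\le1$, which solves the equation with $U$ in place of $u/|u|$. By lower semicontinuity, this pair dissipates at least $\mu\iint|u|$. By the mass identity, it dissipates exactly $\mu\iint\Re(U\ovl u)$. This forces $U=u/|u|$ wherever $u\ne0$. Strong solutions then need no construction of their own: an admissible initial value is a stationary solution for a suitable force, and it suffices to compare $u$ with it. The table sets the two proofs side by side.

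\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|p{2.5cm}|p{7cm}|p{4cm}|}
\hline
Step & In \cite{BD} & Here\\
\hline
Continuity and uniqueness & Weak$\star$ density and embedding theorems \cite[Section~5]{BD} & The mass identity\\
\hline
Approximation & Regularized maximal monotone operators \cite[Corollary~5.11]{BD22} and stationary problems \cite[Lemma~4.3]{BD23} & A Lipschitz differential equation in finite dimension\\
\hline
Identification of the damping & Rellich's theorem and almost everywhere convergence \cite[Lemma~6.3]{BD} & The mass identity\\
\hline
Strong solutions & The generation theorem, then a proof that $U$ is measurable in $(t,x)$ & The uniqueness estimate, applied twice\\
\hline
\end{tabular}
\end{center}

The individual devices are classical. Proving energy identities by regularization in time goes back at least to Strauss~\cite{S}; Naumann~\cite{Nau} does it with Steklov means for the Maxwell system. A condition on the primitive also defines mild solutions in linear semigroup theory~\cite{ABHN}. Galerkin schemes with regularized friction are used by Duvaut and Lions~\cite{DL}, and identifying a weak limit through an energy identity is part of the monotonicity method (Lions~\cite{L}). The comparison of a solution with its translates is standard for nonlinear contraction semigroups (Kato~\cite{K}, Brezis~\cite{B}). The use of Nash's inequality is due to Carles and Gallo~\cite{CG}. From~\cite{BD} we keep the multipliers $u$ and $\vi u$, the choice of the initial section, and the reduction of decay to differential inequalities. The comparison argument giving extinction at a prescribed time comes from the energy method of~\cite{ADS,BD20}. Our contribution is the choice of a class of solutions in which one short lemma does the work of the middle column of the table.

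Sections~\ref{exiuni} and~\ref{finite} contain the statements on well-posedness and on stabilization. The mass identity is established in Section~\ref{secfunana}. The two groups of statements are proved in Sections~\ref{proofexi} and~\ref{proofext}, respectively.

We close with some notation. Functions are complex-valued, $Q=(0,\infty)\times\Omega$ and $t_+=\max\{t,0\}$. The norms of $L^2(\Omega)$ and $L^1(\Omega)$ are written $\|\cdot\|$ and $\|\cdot\|_1$, and $(v,w)=\Re\int_\Omega v\ovl w\dd x$ whenever $v\ovl w$ is integrable. Thus $(-\vi f,u)=\Im\int_\Omega f\ovl u\dd x$. We set $X=H^1_0(\Omega)\cap L^1(\Omega)$ and use this pairing to regard $L^2(\Omega)$ as a subspace of the real dual $X^\star$. The symbol $C_\w$ stands for weakly continuous functions.

\section{Existence and uniqueness of solutions}
\label{exiuni}

The following hypothesis, which is that of~\cite{BD}, is in force throughout.

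\begin{assum}
\label{ass}
The set $\Omega\subseteq\R^N$ is open and nonempty, $\mu>0$, and $V=V_1+V_2$ with $V_1\in L^\infty(\Omega;\R)$ and $V_2\in L^{p_V}(\Omega;\R)$. Here $p_V=2$ if $N=1$, $p_V=2+\beta$ with $\beta>0$ if $N=2$, and $p_V=N$ if $N\ge3$.
\end{assum}

\noindent
By the inequalities of H\"older and Sobolev,
\begin{gather}
\label{V}
\|Vv\|\le\nu\big(\|v\|+\|\nabla v\|\big)\quad\text{for all } v\in H^1_0(\Omega),
\end{gather}
where $\nu=\|V_1\|_{L^\infty(\Omega)}+C(N,\beta)\|V_2\|_{L^{p_V}(\Omega)}$. We put $\kappa=2\nu+\nu^2$.

\begin{defi}
\label{defsol}
Let $f\in L^1_\loc([0,\infty);L^2(\Omega))$ and $u_0\in L^2(\Omega)$. A \emph{saturated section} of $u$ is a function $U\in L^\infty(Q)$ such that $|U|\le1$ and $\Re(U\ovl u)=|u|$ almost everywhere. Equivalently, $|U|\le1$ and $U=u/|u|$ where $u\ne0$. Consider the requirement that, for some saturated section $U$ of $u$,
\begin{gather}
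\label{eq}
u_t-\vi\Delta u-\vi Vu=-\vi f-\mu U\ \text{ in }\Dr'(Q),\qquad u(0)=u_0.
\end{gather}
\begin{enumerate}
\item
A \emph{strong solution} is a function $u\in L^1_\loc([0,\infty);X)\cap W^{1,\infty}_\loc([0,\infty);X^\star)$ satisfying~\eqref{eq}.
\item
A \emph{weak solution} is a function $u$, with $u(0)=u_0$, for which there are strong solutions $u_n$, with forces $f_n$ and sections $U_n$, such that for every $T>0$, $u_n\to u$ in $C([0,T];L^2(\Omega))$, $f_n\to f$ in $L^1(0,T;L^2(\Omega))$, and $(U_n)$ converges weakly$\star$ in $L^\infty((0,T)\times\Omega)$.
\item
An \emph{$\Er$-solution} is a function satisfying~\eqref{eq} and belonging to the vector space
\begin{gather*}
\Er=\Big\{u\in C_\w([0,\infty);L^2(\Omega))\cap L^1_\loc([0,\infty);L^1(\Omega));\ \int_0^tu\dd\sigma\in H^1_0(\Omega)\text{ for all }t>0\Big\}.
\end{gather*}
\end{enumerate}
\end{defi}

\noindent
The first two notions are those of \cite[Definition~2.2]{BD}. We shall work with the third.

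\begin{prop}[\textbf{Mass balance and continuous dependence}]
\label{propdep}
Every strong solution is an $\Er$-solution. Every $\Er$-solution $u$ belongs to $C([0,\infty);L^2(\Omega))$ and satisfies, for $t\ge s\ge0$,
\begin{gather}
\label{mass}
\frac12\|u(t)\|^2+\mu\int_s^t\|u\|_1\dd\sigma=\frac12\|u(s)\|^2+\int_s^t(-\vi f,u)\dd\sigma.
\end{gather}
If $\wt u$ is an $\Er$-solution with force $\wt f$ and any initial value, then
\begin{gather}
\label{dep}
\|u(t)-\wt u(t)\|\le\|u(s)-\wt u(s)\|+\int_s^t\|f-\wt f\|\dd\sigma.
\end{gather}
\end{prop}

\noindent
In particular, the choice $\wt u=\wt f=0$ gives
\begin{gather}
\label{A}
\|u(t)\|\le A(t):=\|u_0\|+\int_0^t\|f\|\dd\sigma.
\end{gather}

\begin{thm}[\textbf{Weak solutions}]
\label{thmweak}
For all $u_0\in L^2(\Omega)$ and $f\in L^1_\loc([0,\infty);L^2(\Omega))$, problem \eqref{nls}--\eqref{u0} has exactly one weak solution. It is also the unique $\Er$-solution. In particular, it lies in $L^1_\loc([0,\infty);L^1(\Omega))$ and satisfies \eqref{mass}--\eqref{A}.
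\end{thm}

\begin{thm}[\textbf{Strong solutions}]
\label{thmstrong}
Let $f\in W^{1,1}_\loc([0,\infty);L^2(\Omega))$, and suppose that
\begin{gather}
\label{data}
u_0\in H^2_\loc(\Omega)\cap X\quad\text{and}\quad\Delta u_0+\vi\mu\frac{u_0}{|u_0|}\in L^2(\{u_0\ne0\}).
\end{gather}
Let $U_0=u_0/|u_0|$ where $u_0\ne0$, and $U_0=0$ elsewhere. Then $F_0:=\Delta u_0+Vu_0+\vi\mu U_0\in L^2(\Omega)$, and \eqref{nls}--\eqref{u0} has exactly one strong solution $u$. With
\begin{gather*}
B(t)=\|F_0-f(0)\|+\int_0^t\|f'\|\dd\sigma,\qquad K(t)=5\big(B(t)+\|f(t)\|\big)+\kappa A(t),
\end{gather*}
it has the following properties.
\begin{enumerate}
\item
\label{s1}
$u\in C_\w([0,\infty);H^1_0(\Omega))\cap L^\infty_\loc([0,\infty);L^1(\Omega))\cap W^{1,\infty}_\loc([0,\infty);L^2(\Omega))$, and the equation holds in $L^\infty_\loc([0,\infty);H^{-1}(\Omega))\cap L^\infty_\loc([0,\infty);L^2_\loc(\Omega))$.
\item
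\label{s2}
For $t\ge s\ge0$, we have $\|u(t)-u(s)\|\le\|u_t\|_{L^\infty(s,t;L^2(\Omega))}(t-s)$, the bound \eqref{A}, and
\begin{gather}
\label{B}
\|u_t\|_{L^\infty(0,t;L^2(\Omega))}\le B(t),\\
\label{K}
\|\nabla u(t)\|^2+\mu\|u(t)\|_1\le K(t)\|u(t)\|\le K(t)A(t).
\end{gather}
\item
\label{s3}
The function $\|u(\cdot)\|^2$ is locally Lipschitz on $[0,\infty)$ and, almost everywhere,
\begin{gather}
\label{dmass}
\frac12\frac{\mathrm d}{\mathrm dt}\|u\|^2+\mu\|u\|_1=(-\vi f,u).
\end{gather}
\item
\label{s4}
If $f\in W^{1,1}(0,\infty;L^2(\Omega))$, then $A$, $B$ and $K$ are bounded, so that $u\in L^\infty(0,\infty;X)\cap W^{1,\infty}(0,\infty;L^2(\Omega))$.
\end{enumerate}
\end{thm}

\begin{rmk}
For $|\Omega|=\infty$, \cite[Theorem~2.7]{BD} gives \eqref{mass} only as an inequality. The solutions of lower regularity built in \cite[Theorem~8.1]{BD}, a separate result which we neither use nor reprove, belong to $\Er$. By Proposition~\ref{propdep} they are continuous in $L^2(\Omega)$, which answers the first question of \cite[Remark~8.2]{BD}.
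\end{rmk}

\section{Finite time extinction and large time behavior}
\label{finite}

\begin{thm}[\textbf{Stabilization of weak solutions}]
\label{thm0}
If $u_0\in L^2(\Omega)$ and $f\in L^1(0,\infty;L^2(\Omega))$, then the weak solution satisfies $\|u(t)\|\to0$ as $t\to\infty$.
\end{thm}

\noindent
The next statement involves the constant $C_N$, depending only on $N$, of Nash's inequality~\cite{N},
\begin{gather}
\label{nash}
\|v\|^{1+\frac N2}\le C_N\|v\|_1\|\nabla v\|^{\frac N2}.
\end{gather}
This inequality holds on $H^1(\R^N)\cap L^1(\R^N)$, hence on $X$ by extension by zero.

\begin{thm}[\textbf{Extinction and decay of strong solutions}]
\label{thmext}
Let $f\in W^{1,1}(0,\infty;L^2(\Omega))$, let $u_0$ satisfy \eqref{data}, and let $u$ be the strong solution. We leave aside the trivial case $u\equiv0$.
\begin{enumerate}
\item
\label{e1}
Suppose that $\lambda:=\mu-\|f\|_{L^\infty((T_0,\infty)\times\Omega)}>0$ for some $T_0\ge0$. Put $r_0=\|u(T_0)\|$, $\Gamma=\|\nabla u\|_{L^\infty(0,\infty;L^2(\Omega))}$ and $K_\infty=\sup K$. Let $(\theta,c)$ be either of the pairs
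\begin{gather}
\label{pairs}
\left(\frac N2,\ \frac{\lambda}{C_N\Gamma^{N/2}}\right),\qquad\left(\frac N4,\ \frac{\lambda}{C_NK_\infty^{N/4}}\right).
\end{gather}
Then, for all $t\ge T_0$,
\begin{gather}
\label{decay}
\|u(t)\|\le
\begin{cases}
\big(r_0^{1-\theta}-(1-\theta)c(t-T_0)\big)_+^{\frac1{1-\theta}}, & \text{if }\theta<1,\\[3pt]
r_0\,e^{-c(t-T_0)}, & \text{if }\theta=1,\\[3pt]
r_0\big(1+(\theta-1)c\,r_0^{\theta-1}(t-T_0)\big)^{-\frac1{\theta-1}}, & \text{if }\theta>1.
\end{cases}
\end{gather}
In particular, $u$ vanishes after a finite time if $N\le3$. If $N=1$, then $u(t)=0$ for all $t\ge T_0+2C_1\lambda^{-1}r_0^{1/2}\Gamma^{1/2}$.
\item
\label{e2}
Let $N\le2$ and $M>0$. There is $\eps_\star>0$, depending only on $M$, $\mu$ and $\nu$, such that for any $T_0\ge0$ the conditions
\begin{gather}
\label{small}
\begin{cases}
\|f\|_{W^{1,1}(0,\infty;L^2(\Omega))}\le M,\\[3pt]
\|\nabla u_0\|+\big\|\Delta u_0+\vi\mu\frac{u_0}{|u_0|}\big\|_{L^2(\{u_0\ne0\})}\le M,\\[3pt]
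\|u_0\|+\|f\|_{L^1(0,\infty;L^2(\Omega))}\le\eps_\star,\\[3pt]
\|u_0\|\le\eps_\star T_0^2\quad\text{and}\quad\|f(t)\|\le\eps_\star(T_0-t)_+\ \text{ for all }t\ge0,
\end{cases}
\end{gather}
imply that $\|u(t)\|\le\eps_\star(T_0-t)_+^2$ for all $t\ge0$. In particular, $u(t)=0$ for $t\ge T_0$.
\end{enumerate}
\end{thm}

\begin{rmk}
Let us compare this statement with \cite[Theorem~3.2]{BD}.
\begin{enumerate}
\item
That theorem consists of \eqref{decay} for the first pair in \eqref{pairs}, and of part~\ref{e2} for $N=1$. The second pair extends to all domains the extinction for $N=2,3$, obtained in~\cite{BD22} when $|\Omega|<\infty$. It comes from keeping the factor $\|u(t)\|$ in \eqref{K}. This factor already appears in the proof of \cite[Theorem~2.9]{BD}, but is not used there for the decay.
\item
The dependence of $\eps_\star$ on the norm of the fixed potential is implicit in the statement of~\cite{BD} and explicit in its proof.
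\item
For $N=1$, the bound \eqref{decay} is printed in~\cite{BD} with $\|u_0\|$ in place of $\|u(T_0)\|$. This is a misprint, since $u_0=0$ does not imply $u(T_0)=0$. Indeed, take the force that produces the solution $t\vphi$, where $0\ne\vphi\in\Dr(\Omega)$, and cut it off smoothly on $[1-\delta,1]$. Then $T_0=1$ is admissible, and $u(1)\ne0$ for small $\delta$ by \eqref{dep}.
\end{enumerate}
\end{rmk}

\section{Two lemmas of Functional Analysis}
\label{secfunana}

For $v,w\in H^1_0(\Omega)$, let $a(v,w)=(\vi\nabla v,\nabla w)-(\vi Vv,w)$. This real bilinear form is continuous by \eqref{V}, and
\begin{gather}
\label{a}
a(v,w)=-a(w,v),\qquad\|\nabla v\|^2\le2a(v,\vi v)+\kappa\|v\|^2.
\end{gather}
The first relation holds because $V$ is real. The second follows from $a(v,\vi v)=\|\nabla v\|^2-(Vv,v)$, \eqref{V} and Young's inequality. Moreover,
\begin{gather}
\label{atest}
a(v,\vphi)=-(\vi v,\Delta\vphi+V\vphi)\quad\text{for }\vphi\in\Dr(\Omega).
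\end{gather}

The space $X$ is separable, being a closed subspace of $H^1_0(\Omega)\times L^1(\Omega)$, and $\Dr(\Omega)$ is dense in it. To see the density, let $\chi_R=\chi(\cdot/R)$, with $\chi\in\Dr(\R^N)$ equal to $1$ near $0$. For $v\in X$, we have $\chi_Rv\to v$ in $X$ as $R\to\infty$. If $\psi_j\in\Dr(\Omega)$ tends to $v$ in $H^1_0(\Omega)$, then $\chi_R\psi_j\to\chi_Rv$ in $X$, because the supports stay in a fixed ball.

\begin{lem}[\textbf{Mass identity}]
\label{lemmass}
Let $u\in\Er$ and $G=G_1+G_2$, where $G_1\in L^1_\loc([0,\infty);L^2(\Omega))$ and $G_2\in L^\infty(Q)$. Then $u_t-\vi\Delta u-\vi Vu=G$ in $\Dr'(Q)$ if and only if
\begin{gather}
\label{int}
\big(u(t)-u(0),\vphi\big)+a\left(\int_0^tu\dd\sigma,\vphi\right)=\int_0^t(G,\vphi)\dd\sigma\quad\text{for all }t\ge0,\ \vphi\in X.
\end{gather}
In that case $u\in C([0,\infty);L^2(\Omega))$ and, for all $t\ge0$,
\begin{gather}
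\label{id}
\frac12\|u(t)\|^2=\frac12\|u(0)\|^2+\int_0^t(G,u)\dd\sigma.
\end{gather}
\end{lem}

\begin{proof}
By \eqref{atest}, identity \eqref{int} for $\vphi\in\Dr(\Omega)$ is equivalent to the equation tested against the products $\psi(t)\vphi(x)$, and these span a dense subspace of $\Dr(Q)$. The identity extends to $\vphi\in X$ by density.

Assume \eqref{int}. For $h>0$ and any function $g$ of time, write $g^h(t)=\frac1h\int_t^{t+h}g\dd\sigma$; for $G_2$, the mean is taken at fixed $x$. Since $u\in\Er$, we have $u^h(t)\in X$ for every $t$. Also, $u$ is locally bounded in $L^2(\Omega)$, so $u^h$ is locally Lipschitz in $L^2(\Omega)$, with derivative $\delta_hu(t)=\frac1h(u(t+h)-u(t))$. By \eqref{int},
\begin{gather}
\label{mean}
\big(\delta_hu(t),\vphi\big)+a\big(u^h(t),\vphi\big)=\big(G^h(t),\vphi\big)\quad\text{for all }t\ge0,\ \vphi\in X.
\end{gather}
Take $\vphi=u^k(t)$ with $k>0$, exchange $h$ and $k$, and add the two identities. The terms in $a$ cancel, and an integration gives
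\begin{gather}
\label{hk}
\big(u^h(t),u^k(t)\big)-\big(u^h(0),u^k(0)\big)=\int_0^t\big[(G^h,u^k)+(G^k,u^h)\big]\dd\sigma.
\end{gather}
As $h\to0$, the following convergences hold:
\begin{itemize}
\item $u^h(\sigma)\weak u(\sigma)$ in $L^2(\Omega)$ for every $\sigma\in[0,t]$, with a uniform bound, by weak continuity;
\item $u^h\to u$ in $L^1((0,t)\times\Omega)$ and $G_1^h\to G_1$ in $L^1(0,t;L^2(\Omega))$;
\item $G_2^h\to G_2$ almost everywhere, with $|G_2^h|\le\|G_2\|_{L^\infty(Q)}$.
\end{itemize}
In \eqref{hk}, let first $h\to0$ with $k$ fixed, and then $k\to0$. At each stage only one factor of each product varies, so H\"older's inequality and dominated convergence justify the limit. The result is \eqref{id}. In particular $\|u(\cdot)\|$ is continuous, and so the weakly continuous function $u$ is continuous in $L^2(\Omega)$.
\end{proof}

\noindent
The second lemma serves only to connect $\Er$ with the class of strong solutions.

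\begin{lem}
\label{leminc}
$L^1_\loc([0,\infty);X)\cap W^{1,\infty}_\loc([0,\infty);X^\star)\subset\Er$.
\end{lem}

\begin{proof}
Only the weak continuity in $L^2(\Omega)$ needs a proof. Let $T>0$ and $y=\|u\|^2$. Then $y\le\|u\|_{X^\star}\|u\|_X\in L^1(0,T)$. From $y(t+h)-y(t)=\langle u(t+h)-u(t),u(t+h)+u(t)\rangle_{X^\star,X}$ we get
\begin{gather*}
\int_0^{T-h}|y(t+h)-y(t)|\dd t\le2h\|u_t\|_{L^\infty(0,T;X^\star)}\|u\|_{L^1(0,T;X)}.
\end{gather*}
Hence $y\in BV(0,T)\subset L^\infty(0,T)$. For $\vphi\in X$, the continuous function $\langle u(\cdot),\vphi\rangle_{X^\star,X}$ is therefore bounded by $\|y\|_{L^\infty(0,T)}^{1/2}\|\vphi\|$ on all of $[0,T]$. As $X$ is dense in $L^2(\Omega)$, it follows that $u\in C_\w([0,T];L^2(\Omega))$.
\end{proof}

\section{Proofs of the existence and uniqueness theorems}
\label{proofexi}

\begin{proof}[\bf Proof of Proposition~\ref{propdep}]
The first assertion follows from Lemma~\ref{leminc}. Continuity and \eqref{mass} follow from Lemma~\ref{lemmass} with $G=-\vi f-\mu U$. For two solutions, we have
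\begin{gather*}
\Re\big((U-\wt U)\ovl{(u-\wt u)}\big)=\big(|u|-\Re(\wt U\ovl u)\big)+\big(|\wt u|-\Re(U\ovl{\wt u})\big)\ge0.
\end{gather*}
So Lemma~\ref{lemmass}, applied to $u-\wt u$, shows that $y=\|u-\wt u\|^2$ is locally absolutely continuous, with $y'\le2\|f-\wt f\|\sqrt y$. Thus $(\sqrt{y+\delta})'\le\|f-\wt f\|$ for every $\delta>0$. Integrating and letting $\delta\to0$, we obtain \eqref{dep}.
\end{proof}

\begin{lem}
\label{lemexi}
For all $u_0\in L^2(\Omega)$ and $f\in L^1_\loc([0,\infty);L^2(\Omega))$, there is exactly one $\Er$-solution.
\end{lem}

\begin{proof}
Uniqueness follows from \eqref{dep}.

\medskip\noindent
\textbf{Step 1: approximation.}
Let $(\vphi_j)_{j\ge1}\subset\Dr(\Omega)$ be dense in $X$, hence in $L^2(\Omega)$. Let $E_n$ be the complex span of $\vphi_1,\dots,\vphi_n$. Its elements are supported in one compact set $S_n$, and we choose $\eps_n>0$ with $\eps_n|S_n|\le\frac1n$. Define $u_n:[0,\infty)\to E_n$ by
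\begin{gather}
\label{gal}
(u_n',\vphi)+a(u_n,\vphi)=(-\vi f-\mu U_n,\vphi)\quad\text{for all }\vphi\in E_n,\qquad U_n=\frac{u_n}{|u_n|+\eps_n},
\end{gather}
with $u_n(0)$ the $L^2$-orthogonal projection of $u_0$ on $E_n$. This is a differential equation in finite dimension, with a globally Lipschitz vector field and a locally integrable source. It therefore has a global, locally absolutely continuous solution.

Take $\vphi=u_n$. We have $a(u_n,u_n)=0$ and $(U_n,u_n)\ge0$, so $\|u_n(t)\|\le A(t)$ as in the previous proof. Moreover, $\Re(U_n\ovl{u_n})\ge|u_n|-\eps_n$ on $S_n$, so that
\begin{gather}
\label{massn}
\frac12\|u_n(t)\|^2+\mu\int_0^t\|u_n\|_1\dd\sigma\le\frac12\|u_0\|^2+\int_0^t(-\vi f,u_n)\dd\sigma+\frac{\mu t}n.
\end{gather}
For fixed $t$, the primitives $w_n(t)=\int_0^tu_n\dd\sigma$ are thus bounded in $L^2(\Omega)\cap L^1(\Omega)$. Integrating \eqref{gal} gives
\begin{gather}
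\label{intn}
\big(u_n(t)-u_n(0),\vphi\big)+a\big(w_n(t),\vphi\big)=\int_0^t(-\vi f-\mu U_n,\vphi)\dd\sigma\quad\text{for all }\vphi\in E_n.
\end{gather}
The choice $\vphi=\vi w_n(t)$ yields
\begin{gather*}
a\big(w_n(t),\vi w_n(t)\big)\le2A(t)\|w_n(t)\|+\mu t\|w_n(t)\|_1.
\end{gather*}
By \eqref{a}, the sequence $(w_n(t))_n$ is bounded in $H^1_0(\Omega)$.

\medskip\noindent
\textbf{Step 2: weak limits.}
For $n\ge j$, \eqref{gal} and \eqref{atest} give
\begin{gather*}
|(u_n'(t),\vphi_j)|\le A(t)\|\Delta\vphi_j+V\vphi_j\|+\|f(t)\|\,\|\vphi_j\|+\mu\|\vphi_j\|_1.
\end{gather*}
Hence, for each $j$, the scalar functions $(u_n(\cdot),\vphi_j)$ are bounded and equicontinuous on bounded intervals. Along a diagonal subsequence they converge locally uniformly, for every $j$. Since $\|u_n(t)\|\le A(t)$, there is $u\in C_\w([0,\infty);L^2(\Omega))$ such that $u_n(t)\weak u(t)$ in $L^2(\Omega)$ for every $t$, and $u(0)=u_0$. We may also assume that $U_n$ converges weakly$\star$ in $L^\infty(Q)$ to some $U$ with $|U|\le1$.

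By dominated convergence, $w_n(t)\weak\int_0^tu\dd\sigma$ in $L^2(\Omega)$, and hence in $H^1_0(\Omega)$ by Step~1. Next, $\|v\|_1=\sup\{(v,\psi);\ \psi\in L^2(\Omega),\ |\psi|\le1\}$ is weakly lower semicontinuous on $L^2(\Omega)$. So \eqref{massn} and Fatou's lemma give
\begin{gather}
\label{lsc}
\frac12\|u(t)\|^2+\mu\int_0^t\|u\|_1\dd\sigma\le\frac12\|u_0\|^2+\int_0^t(-\vi f,u)\dd\sigma.
\end{gather}
Thus $u\in\Er$. Letting $n\to\infty$ in \eqref{intn}, we obtain \eqref{int} with $G=-\vi f-\mu U$, first for $\vphi=\vphi_j$ and then for all $\vphi\in X$ by density.

\medskip\noindent
\textbf{Step 3: identification of $U$.}
By Lemma~\ref{lemmass},
\begin{gather*}
\frac12\|u(t)\|^2+\mu\int_0^t(U,u)\dd\sigma=\frac12\|u_0\|^2+\int_0^t(-\vi f,u)\dd\sigma.
\end{gather*}
Subtracting this from \eqref{lsc}, we find that $\int_0^t\int_\Omega\big(|u|-\Re(U\ovl u)\big)\dd x\dd\sigma\le0$ for all $t$. The integrand is nonnegative, so it vanishes almost everywhere. Thus $U$ is a saturated section of $u$.
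\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thmstrong}]
Uniqueness follows from Proposition~\ref{propdep}. We show that the $\Er$-solution $u$ of Lemma~\ref{lemexi} has all the stated properties.

\medskip\noindent
\textbf{Step 1: regularity in time.}
The gradient of a $W^{1,1}_\loc$ function vanishes almost everywhere on its zero set \cite[Lemma~7.7]{GT}. Applying this to the real and imaginary parts of $u_0$, and then to their first derivatives, we see that $\Delta u_0=0$ almost everywhere on $\{u_0=0\}$. Hence $F_0\in L^2(\Omega)$, by \eqref{data} and \eqref{V}. The constant function $t\mapsto u_0$ is then an $\Er$-solution with force $F_0$ and section $U_0$.

Use \eqref{dep} to compare $u$ with $u(\cdot+h)$ on $[0,t]$, and with this constant solution on $[0,h]$. Since $\|f(\sigma)-F_0\|\le B(\sigma)$, we get
\begin{align*}
\|u(t+h)-u(t)\|&\le\int_0^h\|f(\sigma)-F_0\|\dd\sigma+\int_0^t\|f(\sigma+h)-f(\sigma)\|\dd\sigma\\
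&\le\int_0^h\left(B(\sigma)+\int_\sigma^{\sigma+t}\|f'(\tau)\|\dd\tau\right)\mathrm d\sigma=\int_t^{t+h}B(\sigma)\dd\sigma.
\end{align*}
So $u$ is locally Lipschitz with values in the Hilbert space $L^2(\Omega)$. Therefore it belongs to $W^{1,\infty}_\loc([0,\infty);L^2(\Omega))$, and $\|u_t\|\le B$ almost everywhere. This proves Property~\ref{s2}, apart from \eqref{K}. Differentiating \eqref{mass} gives Property~\ref{s3}.

\medskip\noindent
\textbf{Step 2: regularity in space.}
Let $b(t)=B(t)+\|f(t)\|$, a continuous function. By \eqref{dmass}, $\mu\|u\|_1=(-\vi f-u_t,u)\le b\|u\|$ almost everywhere. Fix $t\ge0$. Average this inequality over $(t,t+h)$. Also take $\vphi=\vi u^h(t)$ in \eqref{mean}, where $\|\delta_hu(t)\|\le B^h(t)$ by Step~1. We obtain
\begin{gather*}
\mu\|u^h(t)\|_1\le\big(b\|u\|\big)^h(t),\qquad a\big(u^h(t),\vi u^h(t)\big)\le b^h(t)\|u^h(t)\|+\mu\|u^h(t)\|_1.
\end{gather*}
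As $h\to0$, $u^h(t)$ tends to $u(t)$ in $L^2(\Omega)$ and, by \eqref{a}, stays bounded in $H^1_0(\Omega)$. By lower semicontinuity, $u(t)\in X$ and
\begin{gather*}
\mu\|u(t)\|_1\le b(t)\|u(t)\|,\qquad\|\nabla u(t)\|^2\le4b(t)\|u(t)\|+\kappa\|u(t)\|^2.
\end{gather*}
Adding these and using \eqref{A}, we get \eqref{K}.

\medskip\noindent
\textbf{Step 3: conclusion.}
Being continuous in $L^2(\Omega)$ and locally bounded in $H^1_0(\Omega)$, $u$ is weakly continuous in $H^1_0(\Omega)$. It is measurable with values in $H^1_0(\Omega)$ and in $L^1(\Omega)$, hence in $X$. By \eqref{B} and \eqref{K}, it is a strong solution. The terms $u_t$, $Vu$ and $f$ are locally bounded in time with values in $L^2(\Omega)$. The same is true of $\Delta u$ in $H^{-1}(\Omega)$ and of $U$ in $L^2_\loc(\Omega)$. By the equation, each of these last two terms is also locally bounded in the other space, which completes Property~\ref{s1}. Finally, if $f\in W^{1,1}(0,\infty;L^2(\Omega))$, then $\sup_t\|f(t)\|\le\int_0^\infty\|f'\|\dd\sigma$, and Property~\ref{s4} follows.
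\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thmweak}]
Let $u$ be the $\Er$-solution. Suppose that $u_n$ are strong solutions with forces $f_n$, that $u_n(0)\to u_0$ in $L^2(\Omega)$, and that $f_n\to f$ in $L^1(0,T;L^2(\Omega))$ for all $T$. By Proposition~\ref{propdep}, $u_n\to u$ in $C([0,T];L^2(\Omega))$ for all $T$. Hence any weak solution equals $u$. Conversely, Theorem~\ref{thmstrong} provides such a sequence, with $u_n(0)\in\Dr(\Omega)$ and $f_n\in C^1_{\mathrm c}([0,\infty);L^2(\Omega))$. Its sections converge weakly$\star$ in $L^\infty(Q)$ along a subsequence, so $u$ is a weak solution.
\end{proof}

\section{Proofs of the extinction and stabilization theorems}
\label{proofext}

\begin{proof}[\bf Proof of Theorem~\ref{thmext}]
The function $r(t)=\|u(t)\|$ is Lipschitz by Theorem~\ref{thmstrong}.

\medskip\noindent
\textbf{Part~\ref{e1}.}
By \eqref{dmass}, $rr'+\lambda\|u\|_1\le0$ almost everywhere on $(T_0,\infty)$. In particular, $r$ is nonincreasing there. Insert in \eqref{nash} either $\|\nabla u\|\le\Gamma$, or the bound $\|\nabla u\|^2\le K_\infty r$ given by \eqref{K}. We find that $\lambda\|u\|_1\ge c\,r^{1+\theta}$ for the corresponding pair in \eqref{pairs}. Thus $r'\le-c\,r^\theta$ almost everywhere, as long as $r>0$. Integrating from $T_0$ gives \eqref{decay}.

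\medskip\noindent
\textbf{Part~\ref{e2}.}
Put
\begin{gather*}
K_M=20M+5\nu(1+M)+\kappa,\qquad\gamma=\mu\,C_N^{-1}K_M^{-N/4},\qquad\eps_\star=\min\{1,\gamma^2/9\}.
\end{gather*}
Under \eqref{small}, we have $r\le A\le1$, $\|F_0\|\le M+\nu(1+M)$ and $\sup_t\|f(t)\|\le\int_0^\infty\|f'\|\dd\sigma\le M$. Hence $K\le K_M$, and \eqref{nash} and \eqref{K} give $\mu\|u\|_1\ge\gamma r^{1+N/4}\ge\gamma r^{3/2}$. Let $z(t)=\eps_\star(T_0-t)_+^2$. Almost everywhere on the set $\{r>z\}$, \eqref{dmass} yields
\begin{gather*}
r'\le\|f\|-\gamma\sqrt r\le\big(\eps_\star-\gamma\sqrt{\eps_\star}\big)(T_0-t)_+\le-2\eps_\star(T_0-t)_+=z'.
\end{gather*}
So $(r-z)_+$ is nonincreasing. It vanishes at $t=0$, and therefore $r\le z$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm0}]
Given $\delta>0$, choose $\wt u_0\in\Dr(\Omega)$ and $\wt f\in C^1_{\mathrm c}([0,\infty);L^2(\Omega))$ such that $\|u_0-\wt u_0\|+\int_0^\infty\|f-\wt f\|\dd\sigma\le\delta$. The corresponding strong solution tends to $0$ in $L^2(\Omega)$ by \eqref{decay}. By \eqref{dep}, $\limsup_{t\to\infty}\|u(t)\|\le\delta$, and $\delta$ is arbitrary.
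\end{proof}

\end{document}
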